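\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}
\newtheorem{namedx}{Theorem}
\newenvironment{named}[1]{\renewcommand\thenamedx{#1}\namedx}{\endnamedx}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\vnten}{\bar\otimes}
\newcommand{\rk}[2]{|{#1}\rangle\langle{#2}|}
\newcommand{\rd}{\,\mathrm{d}}

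\begin{document}

\title{Quantum graphs and adjacency operators\\ over arbitrary von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when a quantum graph in Weaver's sense, over a von Neumann algebra $M\subseteq\mc B(H)$, has an adjacency operator.  For every $M$, a quantum graph which is finitely generated as a one-sided $M'$-module is generated by the Kraus operators of a normal completely positive map on $M$.  Given a faithful normal centre-valued state, we obtain bijections between quantum relations of bounded degree, projections, and Schur idempotent completely positive maps.  These extend the finite-dimensional theory to algebras of all types.  For tracial $M$ the Schur product is a mean over the unitary group, and makes sense for all normal completely positive maps.  Without a condition on the degree the correspondence fails: every non-zero quantum relation supports a non-zero normal completely positive map if and only if $M$ is atomic, or finite of type I.  If $M$ is $\sigma$-finite with no type I summand, then for each $p>2$ the complete graph is an increasing limit of relations, generated by Schatten $p$-class operators, which support no such map.
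\end{abstract}

\tableofcontents

\section{Introduction}

Over a finite-dimensional $C^*$-algebra $M\subseteq\mc B(H)$, a \emph{quantum graph} can be presented in three ways.  One may give an $M'$-bimodule $\mc S\subseteq\mc B(H)$, as in \cite{Weaver,DSW}; or a projection in $M\otimes M^\op$; or a completely positive (CP) map $A\colon M\to M$ which is idempotent for the Schur product, the \emph{adjacency operator}.  Much of the subject rests on the freedom to move between these pictures, see \cite{MRV,DawsSurvey}.  Only the first makes immediate sense for a general von Neumann algebra.  Following Weaver, a \emph{quantum relation} is a weak$^*$-closed $M'$-bimodule $\mc S\subseteq\mc B(H)$.  It is \emph{symmetric} if $\mc S^*=\mc S$, and is a quantum graph if in addition $1\in\mc S$.

Wasilewski \cite{Wasilewski} recovered the other two pictures for direct sums of matrix algebras, and Brannan and Hern\'andez Palomares \cite{BHP} developed a version for Q-systems.  Daws \cite{Daws} treats arbitrary $M$.  He identifies projections in $M\vnten M^\op$ with bimodules of Hilbert--Schmidt operators, and attaches an adjacency operator to each integrable projection.  He leaves open how to pass between these objects and Weaver's, \cite[Section~6.4]{Daws}, and notes the difficulty of saying directly what Schur idempotency should mean, \cite[Section~6]{Daws}.  In one direction, a normal CP map $A$ always gives a relation $\mc S_A$, generated by its Kraus operators; this is studied in \cite{Daws26}.  In the other, a relation can be encoded by an ideal in an extended Haagerup tensor product, \cite{GP,Zhu}, but this produces neither a projection nor a positive map.

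We shall show that the three pictures agree under a finiteness condition on the degree, and determine the algebras over which, without such a condition, a relation can fail to carry any CP map.  Say that $\mc S$ has \emph{finite degree} if it is algebraically finitely generated as a left, and as a right, $M'$-module.  For a symmetric relation, one side is of course enough.  The condition involves no weight, inner-product or positivity.

\begin{named}{\ref{thm:exist}}
Let $M$ be any von Neumann algebra, and let $\mc S$ have finite degree.  There is a normal CP map $A\colon M\to M$ with $\mc S_A=\mc S$, such that a normal CP map $B$ has $\mc S_B\subseteq\mc S$ exactly when $B$ is dominated by a multiple of $A$.
\end{named}

The difficulty is that $\mc S$ is at first only a Banach bimodule, and the left action of $M'$ on it is not a $*$-homomorphism for any given inner-product.  In Section~\ref{sec:bimod} we show that a suitable inner-product always exists.  The case of substance is that of non-injective type III algebras, where we use an averaging theorem of Christensen and Sinclair.

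To single out one $A$, we fix a faithful normal conditional expectation $\omega$ from $M$ onto its centre; for a factor this is just a state.  In Section~\ref{sec:exp} we extend $\omega$ to a conditional expectation $E$ onto $M'$, defined on a $*$-algebra $\mc D$ which contains every relation of finite degree.  This takes the place of the operator-valued weight $\varphi^{-1}$ of \cite{Wasilewski,Daws}.  It gives a Schur product, and a notion of \emph{bounded degree}, which for factors is the same as finite degree.

\begin{named}{\ref{thm:bij}}
There are bijections between: (1) quantum relations of bounded degree; (2) finite-rank projections on the inner-product module $\mc D$ which are $M'$-bimodule maps; (3) Schur idempotent CP maps on $M$ with a finite family of Kraus operators in $\mc D$.
\end{named}

When $M$ has a trace, the Schur product is given by the formula $A\bullet B(x)=\int A(xu^*)B(u)\rd u$, an invariant mean over the unitary group.  This makes sense for all normal CP maps, and for undirected graphs the finiteness assumption in (3) is then automatic.

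\begin{named}{\ref{thm:tracial}}
Let $M$ have a faithful normal tracial state, and act on $L^2(M)$.  Then $A\mapsto\mc S_A$ is a bijection from the normal CP maps with $A\bullet A=A$ and $\mc S_A$ symmetric, onto the symmetric relations of bounded degree.
\end{named}

In Section~\ref{sec:ghosts} we remove the condition on the degree.  Call a non-zero relation $\mc S$ a \emph{ghost} if $\mc S_A\subseteq\mc S$ forces $A=0$.  For commutative $M$ on a separable Hilbert space, Arveson's theory of pseudo-integral operators \cite{Arv74} shows that there are no ghosts: a relation need not be generated by the positive kernels which it supports, but it does support some.  This turns out to be exceptional.

\begin{named}{\ref{thm:class}}
There are no ghosts over $M$ if and only if $M$ is atomic, or $M$ is finite of type I.  There are no symmetric ghosts if and only if $M$ is the direct sum of an atomic algebra and a finite type I algebra.
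\end{named}

Indeed, for $\sigma$-finite $M$ with no type I summand, $\mc B(H)$ is the closure of an increasing union of symmetric ghosts, Theorem~\ref{thm:ghosts}.  They can be generated by Schatten $p$-class operators for any $p>2$, while for tracial $M$ the results of \cite{Daws} exclude $p=2$.  The Hilbert--Schmidt class is thus the exact threshold.  Nor can these ghosts be detected by projections in a larger tensor product, Remark~\ref{rem:noproj}.  We finish with examples in Section~\ref{sec:egs}.  We do not characterise all relations of the form $\mc S_A$, and our bijection complements, rather than contains, the Hilbert--Schmidt theory of \cite{Daws}.

\subsection{Background and notation}

Throughout, $M\subseteq\mc B(H)$ is a von Neumann algebra, $N=M'$, and $Z=M\cap N$.  ``Relation'' means quantum relation over $M$, and an \emph{atomic} algebra is a direct sum of type I factors.  Inner-products $(\cdot|\cdot)$ are linear on the right, $\rk{x}{y}$ is the map $v\mapsto x(y|v)$, and $\odot$ is the algebraic tensor product.  A \emph{frame} of a Hilbert module is a finite family $(e_i)$ with $x=\sum_i e_i(e_i|x)$ for all $x$.  An element $x$ of a bimodule is \emph{central} if $ax=xa$ for all $a$.  Homomorphisms need not preserve adjoints.

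Besides standard von Neumann algebra theory, we use the following results.  Here $P$ is a von Neumann algebra, and a \emph{partition} in $P$ is a family $m=(m_j)$ with $\sum_j m_jm_j^*=1$.
\begin{description}
\item[(CS)] (Christensen--Sinclair \cite{CS}; see also \cite[Section~1.7]{SS}.)  There is a net of partitions in $P$ along which, for each completely bounded $\phi\colon P\to P$, the maps $a\mapsto\sum_j\phi(am_j)m_j^*$ converge pointwise weak$^*$ to a right $P$-module map.
\item[(H)] (Haagerup \cite{Haagerup}.)  If $P$ is properly infinite, then each bounded homomorphism $P\to\mc B(K)$ is completely bounded.
\item[(VZ)] (Vasilescu--Zsid\'o \cite{VZ}.)  If $G$ is a bounded group of invertibles in a finite von Neumann algebra $Q$, there is a positive invertible $k\in Q$ with $gkg^*=k$ for all $g\in G$.
\item[(HS)] (Haagerup--St\o rmer \cite[Theorem~11.1]{HS}.)  A $\sigma$-finite von Neumann algebra with no type I summand has a faithful normal state whose centraliser is of type II$_1$.
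\end{description}

\section{The relation of a completely positive map}

A normal CP map $A\colon M\to M$ has a Kraus form $A(x)=\sum_i\alpha_ix\alpha_i^*$ with $\alpha_i\in\mc B(H)$.  Let $\mc S_A$ be the smallest relation containing the $\alpha_i$.  We say that $\mc S$ \emph{supports} $A$ if $\mc S_A\subseteq\mc S$.

By a \emph{pair} $(a,b)$ we mean a bounded row $a=(a_k)_{k\in\mathbb N}$ and a bounded column $b=(b_k)_{k\in\mathbb N}$ over $M$.  We write $aTb=\sum_k a_kTb_k$ for $T\in\mc B(H)$.  The following is essentially Weaver's separation argument from \cite{Weaver}.  It shows in particular that $\mc S_A$ is independent of the Kraus form.

\begin{lemma}\label{lem:test}
A relation $\mc S$ supports $A$ if and only if $\sum_{k,l}a_kA(b_kb_l^*)a_l^*=0$ for each pair with $a\mc Sb=0$.
\end{lemma}
\begin{proof}
The sum equals $\sum_i(a\alpha_ib)(a\alpha_ib)^*$.  So it suffices, given $T\notin\mc S$, to find a pair which annihilates $\mc S$ but not $T$.  By Hahn--Banach there are $\xi,\eta\in H\otimes\ell^2$ such that $(\xi|(\,\cdot\otimes1)\eta)$ vanishes on $\mc S$ but not at $T$.  The projections $p,q$ onto the closures of $(N\otimes1)\xi$ and $(N\otimes1)\eta$ lie in $M\vnten\mc B(\ell^2)$.  They satisfy $p(\mc S\otimes1)q=0$ and $p(T\otimes1)q\neq0$.  Take for $a$ a suitable row of $p$, and for $b$ a suitable column of $q$.
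\end{proof}

\section{Finite bimodules}\label{sec:bimod}

A \emph{dual} module, or bimodule, over a von Neumann algebra $P$ is a dual Banach space with unital, bounded, separately weak$^*$-continuous actions.

Suppose that a dual right module $X$ is algebraically generated by $e_1,\dots,e_n$.  The map $P^n\to X$, $(b_i)\mapsto\sum_ie_ib_i$, is weak$^*$-continuous and onto.  The matrices whose columns lie in its kernel form a weak$^*$-closed right ideal of $M_n(P)$, so the kernel is $(1-p)P^n$ for some projection $p$.  Thus $X\cong pP^n$, for both the norm and the weak$^*$-topology.  In this way $X$ becomes a self-dual Hilbert module with frame $(e_i)$, and its module endomorphisms form the von Neumann algebra $\mc L(X)=pM_n(P)p$.  The same argument shows that weak$^*$-closed submodules are orthogonally complemented.  By the frame formula, any module map from $X$ to a dual module is bounded and weak$^*$-continuous.

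\begin{lemma}\label{lem:avg}
Let $X$ be a dual $P$-bimodule which as a right module is $pP^n$, and suppose that the left action $P\to\mc L(X)$ is completely bounded.  For $x\in X$ and a partition $m$, the sum $x^m=\sum_jm_jxm_j^*$ converges weak$^*$.  Along the net of \textup{(CS)}, $x^m$ converges weak$^*$ to a central element.
\end{lemma}
\begin{proof}
Let $(e_i)$ be a frame.  The maps $\phi_i(a)=(e_i|ax)$ are completely bounded.  Hence $\sum_j\phi_i(am_j)m_j^*$ is the product of a bounded row and a bounded column, and converges weak$^*$.  Taking $a=1$ shows that $x^m$ exists, and then the sum equals $(e_i|ax^m)$.  By (CS), $x^m$ has a limit $y$ with $(e_i|ay)=(e_i|y)a$ for all $i$ and $a$.
\end{proof}

When $\theta$ is bijective, the next result is Okayasu's theorem \cite{Okayasu}, which refines work of Gardner \cite{Gardner}.

\begin{theorem}\label{thm:sim}
Let $\theta\colon P\to Q$ be a unital weak$^*$-continuous homomorphism between von Neumann algebras, with $Q=\sum_{i=1}^n\theta(P)q_i$ for some $q_i\in Q$.  There is a positive invertible $k\in Q$ with $\theta(a)k=k\theta(a^*)^*$ for $a\in P$.  Equivalently, $k^{-1/2}\theta(\cdot)k^{1/2}$ is a $*$-homomorphism.
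\end{theorem}
\begin{proof}
Make $Q$ a dual $P$-bimodule by
\[ a\cdot y\cdot b=\theta(a)\,y\,\theta(b^*)^*. \]
We seek a central element which is positive and invertible in $Q$.  Taking adjoints in the hypothesis shows that the $q_i^*$ generate $Q$ as a right module, so this module is some $pP^n$.  Left multiplication gives an injective unital bounded homomorphism $\lambda\colon Q\to pM_n(P)p$, and the left action of $P$ is $\lambda\theta$.

Let $z\in P$ be the central projection with $zP$ finite and $(1-z)P$ properly infinite.  The homomorphism $a\mapsto\lambda\theta(a)z$ maps $(1-z)P$ into a finite algebra.  The image of $1-z$ is therefore an idempotent whose centre-valued trace is twice itself, and so is zero.  This says that $\theta(1-z)Q\theta(z)^*=0$.  Together with the adjoint equation, it gives $\theta(z)y=y\theta(z)^*$ for all $y\in Q$.  So $\theta(z)$ is a central projection of $Q$, and we may treat the two summands separately.

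If $P$ is finite, then left invertible elements of $pM_n(P)p$ are invertible.  As $\lambda$ is injective, every isometry in $Q$ is unitary, so $Q$ is finite.  Apply (VZ) to the image under $\theta$ of the unitary group of $P$.  This gives the required equation for unitary $a$, and hence for all $a$.

If $P$ is properly infinite, then $\theta$ and $\lambda\theta$ are completely bounded, by (H).  Let $C=\|\theta\|_{cb}$.  For a partition $m$, the row $r=(\theta(m_j))$ and the column $c=(\theta(m_j^*))$ have norm at most $C$, and $rc=1$ by weak$^*$-continuity.  Then $1=rcc^*r^*\leq C^2rr^*$, and so $1^m=rr^*$ lies between $C^{-2}$ and $C^2$.  The same is true of the central element $k=\lim 1^m$ given by Lemma~\ref{lem:avg}.
\end{proof}

A \emph{finite bimodule} will mean a dual $N$-bimodule which is algebraically finitely generated on each side.  In the index theory of $C^*$-bimodules, for example \cite{KPW}, inner-products are part of the data.  Here we can construct them.

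\begin{corollary}\label{cor:ip}
A finite bimodule $X$ has a right $N$-valued inner-product, with a frame and giving an equivalent norm $\|\cdot\|_X$, which is \emph{compatible}: $(ax|y)=(x|a^*y)$ for $a\in N$ and $x,y\in X$.
\end{corollary}
\begin{proof}
Start with an inner-product $(\cdot|\cdot)_0$ and frame $(e_i)$ as above, and let $\theta\colon N\to Q=\mc L(X)$ be the left action.  Let $(f_l)$ generate $X$ as a left module.  For $t\in Q$ write $te_i=\sum_la_{il}f_l$, so that $t=\sum_{i,l}\theta(a_{il})\rk{f_l}{e_i}$.  Thus Theorem~\ref{thm:sim} applies.  As $\theta(a)^*k^{-1}=k^{-1}\theta(a^*)$, the inner-product $(x|k^{-1}y)_0$ is compatible.  It has the frame $(k^{1/2}e_i)$.
\end{proof}

Henceforth each finite bimodule $X$ carries a compatible inner-product, so that Lemma~\ref{lem:avg} applies to it.  The bimodule maps on $X$ form a von Neumann algebra $\End(X)$.  A weak$^*$-closed sub-bimodule is the range of a projection in $\End(X)$, and so is again finite.

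Direct sums of finite bimodules are finite.  So is the conjugate $\overline X$, where $a\overline xb=\overline{b^*xa^*}$.  So also is the algebraic tensor product $X\otimes_NY$: it is the weak$^*$-closed subspace $pY^n$ of $Y^n$, and is generated on either side by tensors of generators.  For a frame $(e_i)$ and $a\in N$ we have, in $X\otimes_N\overline X$,
\begin{equation}\label{eq:central}
\sum_i ae_i\otimes\overline{e_i}=\sum_{i,j}e_j\otimes(e_j|ae_i)\overline{e_i}
=\sum_je_j\otimes\overline{a^*e_j}=\sum_je_j\otimes\overline{e_j}\,a.
\end{equation}
Applying this to $\overline X$ gives a finite family $(f_l)$ which generates $X$ as a left module, with $\sum_l\overline{f_l}\otimes f_l$ central in $\overline X\otimes_NX$.  We call $(f_l)$ a \emph{left frame}.

\section{Adjacency operators}

A relation of finite degree is a finite bimodule, and so we can run the Kraus formula of \cite[Section~6]{Daws} backwards.

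\begin{theorem}\label{thm:exist}
Let $\mc S$ be a relation of finite degree, and let $(\alpha_i)_{i=1}^n$ be a frame for a compatible inner-product.  Then $A(x)=\sum_i\alpha_ix\alpha_i^*$ maps $M$ to $M$, and $\mc S_A=\mc S$.  A normal CP map $B\colon M\to M$ is supported by $\mc S$ if and only if $CA-B$ is CP for some $C>0$.  In this case, $B$ has a finite Kraus family in $\mc S$.
\end{theorem}
\begin{proof}
For $x\in M$, the formula $\alpha\otimes\overline\beta\mapsto\alpha x\beta^*$ defines a bimodule map $\mc S\otimes_N\overline{\mc S}\to\mc B(H)$.  By \eqref{eq:central}, $A(x)$ commutes with $N$, and so lies in $M$.  Clearly $\mc S_A=\sum_i\alpha_iN=\mc S$.

If $CA-B$ is CP, then $\mc S$ supports $B$ by Lemma~\ref{lem:test}.  Conversely, let $B$ have Kraus operators $\beta_l\in\mc S$, and put $c_{il}=(\alpha_i|\beta_l)$.  Fix $i$.  For a finite set $F$ of indices,
\[ r=\sum_{l\in F}c_{il}c_{il}^*=\Big(\alpha_i\Big|\sum_{l\in F}\beta_lc_{il}^*\Big)
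\quad\text{satisfies}\quad \|r\|\leq C_0\|B(1)\|^{1/2}\|r\|^{1/2}, \]
with $C_0$ independent of $F$.  Hence $c=(c_{il})$ is a bounded matrix.  With $d=cc^*\in M_n(N)$ we have $B(x)=\sum_{i,j}\alpha_id_{ij}x\alpha_j^*$.  The rows $\alpha d^{1/2}$ and $\alpha(\|d\|-d)^{1/2}$ are Kraus families for $B$ and $\|d\|A-B$ respectively.
\end{proof}

\subsection{A conditional expectation}\label{sec:exp}

Fix a faithful normal conditional expectation $\omega\colon M\to Z$; one exists whenever $M$ is $\sigma$-finite.

By a \emph{concrete finite bimodule} we mean the range of a bimodule map from a finite bimodule into $\mc B(H)$.  Restricting to the complement of the kernel, we may take the map to be injective, and then treat it as an inclusion $X\subseteq\mc B(H)$.  This inclusion is bounded and weak$^*$-continuous, but its range need not be closed.  By Section~\ref{sec:bimod}, if $X,Y$ are concrete finite bimodules, then so are $X+Y$, $X^*$ and the linear span of $XY$.  Their union $\mc D$ is therefore a $*$-algebra.  It contains $xN$ for each $x\in M$, and so contains both $M$ and $N$.  This construction is close in spirit to the symmetric enveloping algebras of subfactor theory, \cite{PopaSE}.

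\begin{proposition}\label{prop:E}
There is a unique $N$-bimodule map $E\colon\mc D\to N$ which extends $\omega$.  For each concrete finite bimodule $X$ there is a positive $h_X\in\End(X)$, with support $1$, such that
\[ E(x^*y)=(x|h_Xy)\qquad(x,y\in X). \]
Furthermore, $\|E(T^*T)\|\leq\|T\|^2$ for $T\in\mc D$.
\end{proposition}
\begin{proof}
The set of central elements of $X$ is $X\cap M$.  This is weak$^*$-closed in $X$, and by compatibility the inner-product on it takes values in $Z$.  It is hence a self-dual Hilbert $Z$-module, \cite[Lemma~8.5.4]{BLM}.  So $\omega=(a|\cdot)$ on $X\cap M$ for a unique $a\in X\cap M$.  On the other hand, the bimodule maps $X\to N$ are exactly the maps $(a|\cdot)$ with $a$ central.  Thus exactly one of them agrees with $\omega$ on $X\cap M$.  By uniqueness these maps are consistent as $X$ varies, and they define $E$.  Uniqueness also gives $E(T^*)=E(T)^*$.

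Expanding in a frame shows that $E(x^*y)=(x|hy)$ for some self-adjoint $h\in\mc L(X)$.  As $E((ax)^*y)=E(x^*a^*y)$, we have $h\in\End(X)$.  Let $q$ be the spectral projection of $h$ for $(-\infty,0]$, and let $(f_l)$ be a left frame.  Then $v=\sum_l(qf_l)^*(qf_l)$ is the image of a central element under a bimodule map, so $v\in M_+$.  However, $\omega(v)=\sum_l(qf_l|hqf_l)\leq0$.  Hence $v=0$, so each $qf_l=0$, and $q=0$.

For the last claim, let $y=T^*T$ lie in $X$, put $g=E(y)\geq0$, and let $0<\lambda<\|g\|$.  Let $f$ be the spectral projection of $g$ for $[\lambda,\infty)$, with central support $z\neq0$.  Choose partial isometries $m_j\in N$ with $m_j^*m_j\leq f$ and $\sum_jm_jm_j^*=z$, and adjoin $1-z$ to get a partition $m$.  Then $y^m\in X$ has operator norm at most $\|y\|$, and $E(y^m)=g^m\geq\lambda z$.  Both inequalities survive further averaging, and weak$^*$-limits in $X$.  So Lemma~\ref{lem:avg} provides $y'\in X\cap M$ with $\|y'\|\leq\|y\|$ and $\omega(y')\geq\lambda z$.  Thus $\lambda\leq\|y\|$.
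\end{proof}

In particular, $E(S^*T)$ is an $N$-valued inner-product on $\mc D$.  The next definition is modelled on the link between bounded degree and self-duality in \cite{Wasilewski} and \cite[Section~6.1]{Daws}.

\begin{definition}
A relation $\mc S$ has \emph{bounded degree} if it has finite degree, and there is $C>0$ with $\|T\|^2\leq C\|E(T^*T)\|$ for $T\in\mc S$.
\end{definition}

\begin{lemma}\label{lem:bdd}
A concrete finite bimodule $X$ is a relation of bounded degree if and only if $h_X$ is invertible.  If $M$ is a factor, this always holds.
\end{lemma}
\begin{proof}
If $h_X$ is invertible, then for $x\in X$,
\[ \|h_X^{-1}\|^{-1}\|x\|_X^2\leq\|E(x^*x)\|\leq\|x\|^2\leq C\|x\|_X^2. \]
So the inclusion is bounded below, and being weak$^*$-continuous, it has weak$^*$-closed range.  The same inequalities give bounded degree.  Conversely, if $X$ has bounded degree, then $\|\cdot\|$ and $\|\cdot\|_X$ are equivalent by the Open Mapping Theorem.  So $h_X^{1/2}$ is bounded below on $X$, and hence is invertible.

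Let $M$ be a factor, and let $(f_l)$ be a left frame.  For $t\in\End(X)$ the element $\psi(t)=\sum_l(f_l|tf_l)$ is central in $N$, so $\psi$ is a positive functional.  As the $f_l$ generate $X$ on the left, the Open Mapping Theorem gives $C$ with $\|t\|\leq C\max_l\|tf_l\|_X$.  Thus $\psi(q)\geq C^{-2}$ for each non-zero projection $q$.  It follows that $\End(X)$ is finite-dimensional, and so $h_X$, having support $1$, is invertible.
\end{proof}

\subsection{Schur idempotents}

Let $\mc F$ be the space of those maps $\Phi\colon M\to M$ which are finite sums $\Phi(x)=\sum_i\alpha_ix\beta_i^*$ with $\alpha_i,\beta_i\in\mc D$.  Let $\mc K$ be the $*$-algebra of those finite-rank operators $T\mapsto\sum_i\alpha_iE(\beta_i^*T)$ on $\mc D$ which commute with the left action of $N$.

\begin{lemma}\label{lem:theta}
Setting $\theta_\Phi(T)=\sum_i\alpha_iE(\beta_i^*T)$ gives a well-defined linear bijection $\mc F\to\mc K$.  The adjoint of $\theta_\Phi$ corresponds to the map $x\mapsto\Phi(x^*)^*$.
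\end{lemma}
\begin{proof}
For the moment, allow $\Phi$ to take values in $\mc B(H)$.  Suppose that $\Phi=0$.  Let $r\in M_n(N)$ be the projection onto the closed span of the vectors $(x\beta_i^*\xi)_{i=1}^n$, for $x\in M$ and $\xi\in H$.  Then $\sum_i\alpha_ir_{ij}=0$ and $\beta_i^*=\sum_jr_{ij}\beta_j^*$, so $\theta_\Phi=0$.

Conversely, suppose that $\theta_\Phi=0$.  Choose a concrete finite bimodule $X$ containing all the $\alpha_i,\beta_i$, and put $t=\sum_i\rk{\alpha_i}{\beta_i}\in\mc L(X)$.  Then $th_X=0$, so $t=0$.  Expanding the $\beta_i$ in a frame $(e_k)$ gives $\Phi(x)=\sum_k(te_k)xe_k^*=0$.

For $a\in N$, the map $a\Phi(\cdot)-\Phi(\cdot)a$ corresponds to $T\mapsto a\theta_\Phi(T)-\theta_\Phi(aT)$.  So $\Phi(M)\subseteq M$ exactly when $\theta_\Phi\in\mc K$.  Finally, both adjoint operations exchange $\alpha_i$ with $\beta_i$.
\end{proof}

We define the \emph{Schur product} on $\mc F$ by $\theta_{\Phi\bullet\Psi}=\theta_\Phi\theta_\Psi$.  If $\Psi(x)=\sum_k\gamma_kx\delta_k^*$, this reads
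\begin{equation}\label{eq:schur}
\Phi\bullet\Psi(x)=\sum_{i,k}\alpha_i\,x\,E(\beta_i^*\gamma_k)\,\delta_k^*.
\end{equation}
Example~\ref{eg:fd} shows that in finite dimensions this is the usual product.

\begin{theorem}\label{thm:bij}
There are bijections between:
\begin{enumerate}[(1)]
\item relations $\mc S$ of bounded degree;
\item projections $\theta\in\mc K$;
\item CP maps $A\in\mc F$ with $A\bullet A=A$,
\end{enumerate}
given by $\theta=\theta_A$ and $\mc S=\theta(\mc D)=\mc S_A$.  We have $\mc S\subseteq\mc S'$ if and only if $A'\bullet A=A$.  In particular, $1\in\mc S$ if and only if $A\bullet\id=\id$.
\end{theorem}
\begin{proof}
Let $\mc S$ have bounded degree.  By Lemma~\ref{lem:bdd}, $E(x^*y)$ is a compatible inner-product on $\mc S$, with frame $\alpha_i=h_{\mc S}^{-1/2}e_i$.  Form $A$ from this frame as in Theorem~\ref{thm:exist}.  Then $\theta_A$ is self-adjoint, maps into $\mc S$, and fixes $\mc S$.  So it is a projection with range $\mc S=\mc S_A$, and $A$ is as in (3).

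Let $\theta=\sum_i\alpha_iE(\beta_i^*\,\cdot)\in\mc K$ be a projection, and choose a concrete finite bimodule $X$ containing the $\alpha_i$.  Then $\theta$ restricts to an idempotent in $\End(X)$, so $\mc S=\theta(\mc D)=\theta(X)$ is a concrete finite bimodule.  For $T=\theta(T)\in\mc S$, the Cauchy--Schwarz inequality gives $\|T\|_X\leq C\|E(T^*T)\|^{1/2}$.  So $h_{\mc S}$ is invertible, and $\mc S$ is a relation of bounded degree.  As a projection is determined by its range, (1) and (2) biject.

Finally, if $A$ is as in (3), then $\theta_A$ is a projection, and it determines $A$, both by Lemma~\ref{lem:theta}.  The last claims express the order on projections, the relation $N$ corresponding to the identity map.
\end{proof}

\subsection{The tracial case}

Now let $M$ have a faithful normal tracial state $\tau$, let $H=L^2(M)$ with trace vector $\Omega$, and let $\omega$ be the centre-valued trace.  Write $\int\cdots\rd u$ for the unique invariant mean on the weakly almost periodic functions on the unitary group of $M$, taken as a discrete group, \cite[Section~3.1]{Greenleaf}.  Coefficients of unitary representations are weakly almost periodic, and on these the mean is given by projecting onto the invariant vectors.  Operator-valued means are taken weak$^*$.  The averaging step below is familiar from Popa's intertwining technique, \cite{PopaInt}.

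\begin{theorem}\label{thm:tracial}
For normal CP maps $A,B$ on $M$, and $x\in M$, the mean $\int A(xu^*)B(u)\rd u$ exists.  It equals $A\bullet B(x)$ when $A,B\in\mc F$, and we take it as the definition of $A\bullet B(x)$ in general.  Then $A\mapsto\mc S_A$ is a bijection from the normal CP maps with $A\bullet A=A$ and $\mc S_A$ symmetric, onto the symmetric relations of bounded degree.
\end{theorem}
\begin{proof}
Let $A$ have Kraus family $(\alpha_i)_{i\in I}$, where we may take $I$ infinite, and let $V\colon H\to H\otimes\ell^2(I)$ be the column $(\alpha_i^*)$.  Let $p\in N\vnten\mc B(\ell^2(I))$ project onto the closed span $K$ of $(M\otimes1)VH$, and let $\pi(x)=(x\otimes1)|_K$.  This is the minimal Stinespring dilation of $A$.  There is a normal unital $*$-homomorphism $\rho\colon N\to\pi(M)'$ with $\rho(a)V=Va$, \cite[Theorem~1.3.1]{Arv69}.  Let
\[ Y=\{t\in\mc B(H,K):tx=\pi(x)t\ (x\in M)\}, \]
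that is, the bounded columns over $N$ with $pt=t$.  This is an $N$-bimodule, the left action being given by $\rho$.  The map $t\mapsto V^*t$ is a weak$^*$-continuous bimodule map from $Y$ to $\mc S_A$, whose range contains each $\alpha_i$.

As a module over $\rho(N)$, write $K=r(H\otimes\ell^2(J))$ with $J$ infinite and $r\in M\vnten\mc B(\ell^2(J))$.  Then $Q=\rho(N)'$ inherits a semifinite trace $\Tr$ from $\tau$.  In this picture $V$ is a column over $M$, so $VV^*\in Q$ and $\Tr(VV^*)=\tau(A(1))<\infty$.  The unitary group of $M$ acts on $L^2(Q)$ by conjugation through $\pi$, and $L^1(Q)\cap L^2(Q)$ is dense in $Q_*$.  It follows that
\[ g=\int\pi(u)^*VV^*\pi(u)\rd u\in Q\cap\pi(M)' \]
exists, and is the projection of $VV^*$ onto the invariant vectors in $L^2(Q)$.  Consequently
\begin{equation}\label{eq:mean}
\int u^*(V^*s)^*(V^*t)u\rd u=s^*gt\in N\qquad(s,t\in Y).
\end{equation}

For two maps $A,B$, apply this construction to $A+B$.  By \cite[Theorem~1.4.2]{Arv69}, $A=V^*\pi(\cdot)dV$ for some $d\in\pi(M)'$.  Then $A(xu^*)B(u)$ has mean $V^*\pi(x)dg(1-d)V$.  Next, given $T\in\mc D$, choose a concrete finite bimodule $X$ containing $1$ and $T$.  By \eqref{eq:central}, a frame of $X$ is a Kraus family for a CP map on $M$, and for this map $X\subseteq V^*Y$.  So by \eqref{eq:mean}, $\int u^*Tu\rd u$ exists and lies in $N$.  This defines a bimodule map on $\mc D$ extending the centre-valued trace, which must be $E$.  Comparing with \eqref{eq:schur} shows that the two Schur products agree.

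In view of Theorems~\ref{thm:exist} and~\ref{thm:bij}, it remains to show that if $A\bullet A=A$ and $\mc S_A$ is symmetric, then $\mc S_A$ has finite degree.  We have $V^*\pi(x)gV=V^*\pi(x)V$ for all $x$, so $g=1$ by minimality.  By \eqref{eq:mean}, $\|t\|\leq\|V^*t\|$ for $t\in Y$.  So $V^*Y$ is weak$^*$-closed, and $Y\cong\mc S_A$ as bimodules.  Also $1=g\in L^2(Q)$.  For a projection $z\in Z$, the element $\rho(z)$ is thus an invariant vector in $L^2(Q)$, and so
\[ \Tr(\rho(z))=\Tr(\rho(z)VV^*)=\tau(zA(1))\leq n\tau(z), \]
where $n\geq\|A(1)\|$ is an integer.  Hence $K$ embeds in $L^2(N)^n$ as a left $N$-module.  So does $Y$, by means of $t\mapsto t\Omega$.

Let $z\in Z$ be a non-zero projection.  Any $n+1$ vectors in $zL^2(N)^n$ form an $(n+1)\times n$ matrix of affiliated operators, whose left support has trace at most $n\tau(z)$.  This matrix is annihilated on the left by a non-zero projection in $M_{n+1}(zN)$.  Therefore $Y$ contains no copy of the left module $(zN)^{n+1}$.  As $Y\cong\mc S_A=\mc S_A^*$, it contains no copy of the right module $(zN)^{n+1}$ either.  By the Comparison Theorem, $p$ is equivalent to a subprojection of $1\otimes e$, where $e\in\mc B(\ell^2(I))$ is a projection of rank $n+1$.  So $\mc S_A$ is generated by $n+1$ elements on the right, and by symmetry also on the left.
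\end{proof}

\section{Relations without adjacency operators}\label{sec:ghosts}

Recall that a ghost is a non-zero relation which supports no non-zero normal CP map.  The space $H$ is again arbitrary.

\subsection{Algebras with no type I summand}

Let $M\odot M^\op$ act on $\mc B(H)$ by $(a\otimes b)\cdot T=aTb$.  These are weak$^*$-continuous $N$-bimodule maps, so their kernels are relations.  The idea is that a unitary in $M\odot M^\op$ can have eigenvalues off the unit circle when it acts on $\mc B(H)$, while no CP map can see them.  The same phenomenon lies behind the non-symmetry of $\ell^1(G)$ for groups containing a free semigroup, \cite{Jenkins}, which suggested our construction.

\begin{lemma}\label{lem:poly}
Let $R$ be a unital $*$-subalgebra of the centraliser of a faithful normal state $\varphi$ on $M$.  Let $w,y\in R\odot R^\op$ with $w$ unitary, and let $F$ be a polynomial with no zeros on the unit circle.  If the Kraus operators of a normal CP map $A\colon M\to M$ all satisfy $F(w)y\cdot\alpha_i=0$, then they all satisfy $y\cdot\alpha_i=0$.
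\end{lemma}
\begin{proof}
For $v=\sum_ka_k\otimes b_k\in R\odot R^\op$ put
\[ \|v\|_A^2=\sum_i\varphi\big((v\cdot\alpha_i)(v\cdot\alpha_i)^*\big)=\sum_{k,l}\varphi\big(a_l^*a_kA(b_kb_l^*)\big), \]
using that $a_l$ is in the centraliser.  This is a seminorm which depends only on $v^*v$.  So $\|wv\|_A=\|v\|_A$, and hence $\|(w-\lambda)v\|_A\geq|1-|\lambda||\,\|v\|_A$.  Factorising $F$, we see that $\|F(w)y\|_A=0$ implies $\|y\|_A=0$.  As $\varphi$ is faithful, the result follows.
\end{proof}

For $n\geq2$, realise the hyperfinite II$_1$ factor $R$ as the crossed product of $\bigotimes_{\mathbb Z}\mathbb M_n$ by the shift.  Let $U\in R$ implement the shift, let $(e^{(j)}_{ab})$ be the matrix units at site $j$, and set
\[ s=U\otimes U^*,\qquad t_j=\sum_{a,b}e^{(j)}_{ab}\otimes e^{(j)}_{ab},\qquad w=st_0\quad\in R\odot R^\op. \]
The $t_j$ are commuting self-adjoint unitaries, which act on operators as partial transposes, and $st_js^{-1}=t_{j+1}$.  Thus $w$ is unitary, and for $k\in\mathbb Z$ we have $w^k=s^k\prod_{j\in I}t_j$ for some set $I$ of $|k|$ sites.  Also $w\cdot1=1$ and $(w\cdot T)^*=w\cdot T^*$.

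Now $\prod_{j\in I}t_j=\sum_{a,b}E_{ab}\otimes E_{ab}$ for a system of matrix units of size $D=n^{|k|}$.  Let $\Omega\in L^2(R)$ be the trace vector.  The $D^2$ vectors $E_{ab}\Omega$ are orthogonal, of norm $D^{-1/2}$, and
\[ w^k\cdot\rk{\Omega}{\Omega}=U^k\Big(\sum_{a,b}\rk{E_{ab}\Omega}{E_{ba}\Omega}\Big)U^{-k}. \]
This is $D^{-1}$ times a partial isometry of rank $D^2$.  Its Schatten norms are therefore
\begin{equation}\label{eq:decay}
\big\|w^k\cdot\rk{\Omega}{\Omega}\big\|_p=n^{-(1-2/p)|k|}\qquad(k\in\mathbb Z,\ 1\leq p\leq\infty).
\end{equation}

\begin{theorem}\label{thm:ghosts}
Let $M$ be $\sigma$-finite with no type I summand, and let $p>2$.  There is an increasing sequence $(\mc G_m)$ of symmetric ghosts, each the weak$^*$-closure of the Schatten $p$-class operators it contains, whose union is weak$^*$-dense in $\mc B(H)$.  Moreover, $M'+\mc G_m$ is a quantum graph which supports only the maps $x\mapsto zx$, for $z\in Z_+$.
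\end{theorem}
\begin{proof}
By (HS), there is a unital copy of $R$ in the centraliser of a faithful normal state.  Form $w$ as above, and put $r=n^{1-2/p}>1$.  Choose distinct $\lambda_1,\lambda_2,\dots\in(1,r)$ converging to a point of $(1,r)$, and let $F_m(\lambda)=\prod_{j\leq m}(\lambda-\lambda_j)$.  Let $\mc G_m$ be the weak$^*$-closure of the set of Schatten $p$-class operators $T$ with $F_m(w)\cdot T=0$.  These relations increase with $m$, and are symmetric because $F_m$ has real coefficients.  By Lemma~\ref{lem:poly} they support no non-zero normal CP map.

Call $\xi\in H$ \emph{bounded} if $x\Omega\mapsto x\xi$ extends to a bounded operator $L_\xi\colon L^2(R)\to H$.  Such vectors are dense.  For bounded $\xi,\eta$ we have $w^k\cdot\rk{\xi}{\eta}=L_\xi(w^k\cdot\rk{\Omega}{\Omega})L_\eta^*$.  So by \eqref{eq:decay}, the Laurent series
\[ T(\lambda)=\sum_{k\in\mathbb Z}\lambda^{-k}\,w^k\cdot\rk{\xi}{\eta}\qquad(r^{-1}<|\lambda|<r) \]
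converges in Schatten $p$-norm.  We have $w\cdot T(\lambda)=\lambda T(\lambda)$, and so $T(\lambda_m)\in\mc G_m$.  If a normal functional $\psi$ annihilates every $\mc G_m$, then the analytic function $\psi(T(\lambda))$ vanishes at each $\lambda_m$, and hence identically.  Its constant Laurent coefficient is $\psi(\rk{\xi}{\eta})$.  Thus $\psi=0$, and the union is dense.  We discard any initial terms of the sequence which are zero.

The map $\Theta=F_m(w)/F_m(1)$ fixes $N$ and annihilates $\mc G_m$.  So $N+\mc G_m$ is the set of $T$ with $\Theta T\in N$ and $T-\Theta T\in\mc G_m$, which is weak$^*$-closed.  If it supports $A$, then $F_m(w)(w-1)\cdot\alpha_i=0$ for all $i$.  Lemma~\ref{lem:poly} gives $w\cdot\alpha_i=\alpha_i$, whence $\alpha_i=\Theta\alpha_i\in N$.  So $A(x)=A(1)x$ with $A(1)\in Z_+$.
\end{proof}

\begin{remark}\label{rem:noproj}
In finite dimensions, the projection $e$ of a relation $\mc S$ satisfies $ye=0$ whenever $y\cdot\mc S=0$, up to a modular twist which is trivial on the centraliser.  Now $F_m(w)$ is invertible in every $C^*$-completion of $M\odot M^\op$.  So whichever tensor product one uses, a recipe with this property must assign $e=0$ to each $\mc G_m$.

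The exponent is also sharp.  For tracial $M$ acting on $L^2(M)$, every projection in $M\vnten M^\op$ is integrable, and the Kraus operators constructed in \cite[Section~6]{Daws} lie in the associated Hilbert--Schmidt relation.  Hence a ghost contains no non-zero Hilbert--Schmidt operator.
\end{remark}

In the presence of freeness, no closure is needed.  The following applies to the free group factor $L(\mathbb F_3)\cong R*R*R$, \cite{Dykema}, and so also to $L(\mathbb F_2)$.

\begin{proposition}\label{prop:three}
If a II$_1$ factor $M$ contains a unital copy of the tracial free product $P=R_1*R_2*R_3$ of three copies of $R$, then $\mc B(H)$ is the algebraic sum of three symmetric ghosts.
\end{proposition}
\begin{proof}
Form $w_i$ from $R_i$ with $n=100$, and let $\mc G_i=\ker(w_i-2)$.  By Lemma~\ref{lem:poly}, these support no non-zero normal CP map.  As a $P$-module, $H$ is a summand of some $L^2(P)\otimes K$, and compression preserves the equations $w_i\cdot T=2T$.  So it suffices to decompose operators on $H_0=L^2(P)\otimes K$.

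Write $1=f_0+f_1+f_2+f_3$, where $f_0$ projects onto $\Omega\otimes K$, and $f_i$ onto the reduced words beginning in $R_i$.  As an $R_i$-module, $H_0=L^2(R_i)\otimes(1-f_i)H_0$, with $1-f_i=\rk{\Omega}{\Omega}\otimes1$.  If $T_0=(1-f_i)T_0(1-f_i)$, then \eqref{eq:decay} gives $\|w_i^k\cdot T_0\|=n^{-|k|}\|T_0\|$.  So $\sum_k2^{-k}w_i^k\cdot T_0$ lies in $\mc G_i$, and is within $\|T_0\|/32$ of $T_0$.  For any $T$, each of the sixteen blocks $f_jTf_l$ is such a $T_0$, for some $i$.  Thus $T$ is within $\|T\|/2$ of a sum of elements of $\mc G_1,\mc G_2,\mc G_3$, each of norm at most $17\|T\|$.  Iterate, and sum the geometric series.

Finally, each $\mc G_i$ is non-zero on $H$.  Indeed, choose a non-zero $R_i$-module map $L\colon L^2(R_i)\to H$, and a non-zero $T$ on $L^2(R_i)$ with $w_i\cdot T=2T$, as above.  As $R_i$ is a factor, $LaTbL^*\neq0$ for some $a,b$ in its commutant on $L^2(R_i)$, and this operator lies in $\mc G_i$.
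\end{proof}

\subsection{Type I algebras}

Here there is a second, more elementary, source of ghosts.

\begin{lemma}\label{lem:typeI}
Let $z\in Z$ be a non-zero projection with $Zz$ diffuse.  If $M$ is not finite, then there is a ghost.  If $Mz$ is properly infinite, then there is a symmetric ghost.
\end{lemma}
\begin{proof}
Shrinking $z$, we may suppose that $Zz$ has a faithful normal state.  Choose a unitary $a\in Zz$ whose distribution is Lebesgue measure on the circle.  In each faithful normal representation of $Zz$, this unitary has the bilateral shift as a direct summand.  Choose non-zero matrix units $(e_{ij})_{i,j\in\mathbb Z}$ in $M$, and put $f=\sum_ie_{ii}$ and $b=\sum_ie_{i+1,i}$.  As $b$ is a multiple of the shift on $fH$, the relation
\[ \mc G=\{T\in\mc B(H):T=zTf,\ aT=Tb\} \]
is non-zero.  If $\mc G$ supports $A$, then $A(bxb^*)=aA(x)a^*=A(x)$, as $a$ is central.  So the positive elements $A(e_{ii})$ are all equal, while their sum is $A(f)$.  Hence $A(1)=A(f)=0$.

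If $Mz$ is properly infinite, we can take $f=z$.  Then $zH=\ell^2(\mathbb Z)\otimes e_{00}H$, and $Zz$ acts faithfully on the second factor.  So $zH$ has a reducing subspace $\ell^2(\mathbb Z)\otimes\ell^2(\mathbb Z)$ on which $b$ and $a$ shift the first and second factors respectively.  The tensor swap on this subspace, extended by zero, lies in $\mc G\cap\mc G^*$.
\end{proof}

The second part of the following is a matrix-valued form of Arveson's result.  We use finite flows in place of his null set theorem.

\begin{proposition}\label{prop:noghost}
Let $\mc S$ be a relation and let $z\in Z$ be a projection.  Then $\mc S$ supports a non-zero normal CP map in each of these cases:
\begin{enumerate}[(a)]
\item $Mz$ is atomic and $z\mc S\neq0$;
\item $Mz$ is finite of type I and $z\mc Sz\neq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) We may suppose that $z$ is minimal in $Z$, so that $Nz$ is a type I factor, with matrix units $(e_{ij})$.  Choose $T\in\mc S$ and $j$ with $e_{jj}T\neq0$.  Then $A(x)=\sum_ie_{ij}TxT^*e_{ji}$ defines a non-zero normal CP map.  Its values commute with $N$, and its Kraus operators lie in $\mc S$.

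(b) There are central projections $z_1,z_2$ with $z_1\mc Sz_2\neq0$, such that $Mz_r=\mathbb M_{n_r}\otimes L^\infty(\mu_r)$, acting on $\mathbb C^{n_r}\otimes H_r$, for probability measures $\mu_r$.  Replace $\mc S$ by $z_1\mc Sz_2$, and put $\tau_r=\Tr\otimes\mu_r$.  Let
\[ \gamma=\inf\{\mu_1(1-p)+\mu_2(1-q):p\mc Sq=0\}, \]
the infimum being over projections $p\in L^\infty(\mu_1)$ and $q\in L^\infty(\mu_2)$.  Then $\gamma>0$, as otherwise such $p,q$ could be chosen tending strongly to $z_1,z_2$, which would give $\mc S=0$.

Let $\Pi$ be a pair of finite decompositions $z_1=\sum_ip_i$ and $z_2=\sum_jq_j$ into non-zero central projections.  Call $(i,j)$ an edge if $p_i\mc Sq_j\neq0$.  The max-flow min-cut theorem gives weights $w_{ij}\geq0$ on the edges with
\[ \sum_jw_{ij}\leq\mu_1(p_i),\qquad\sum_iw_{ij}\leq\mu_2(q_j),\qquad\sum_{i,j}w_{ij}\geq\gamma. \]
For each edge, pick $T_{ij}\in p_i\mc Sq_j$ of norm one.  This is an $n_1\times n_2$ matrix over $\mc B(H_2,H_1)$, and some entry has norm at least $(n_1n_2)^{-1}$.  Slicing with suitable unit vectors of $H_1$ and $H_2$ gives a scalar matrix $v_{ij}$ with $c\leq\|v_{ij}\|\leq1$, where $c=(2n_1n_2)^{-1}$.  Define $A_\Pi\colon Mz_2\to Mz_1$ by
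\[ A_\Pi(x)(s)=\sum_j\frac{w_{ij}}{\mu_1(p_i)\mu_2(q_j)}\int_{q_j}v_{ij}x(t)v_{ij}^*\rd\mu_2(t)\qquad(s\in p_i), \]
identifying projections with sets.  This is a CP contraction, with $\tau_1A_\Pi\leq\tau_2$ and $\tau_1A_\Pi(1)\geq c^2\gamma$.  Let $A$ be a pointwise weak$^*$ cluster point as $\Pi$ is refined.  The two inequalities pass to $A$, and show respectively that it is normal and non-zero.  Extend $A$ by zero on $M(1-z_2)$.

We apply Lemma~\ref{lem:test}.  Let $(a,b)$ be a pair with $a\mc Sb=0$.  We may suppose that $a$ and $b$ are contractions over $Mz_1$ and $Mz_2$, and view them as measurable functions into the separable Banach spaces of rows and columns of matrices.  For a CP contraction $B$, put $\nu(B)=\tau_1\big(\sum_{k,l}a_kB(b_kb_l^*)a_l^*\big)$.  Then
\[ \nu(A_\Pi)=\sum_{i,j}\frac{w_{ij}}{\mu_1(p_i)\mu_2(q_j)}\int_{p_i}\int_{q_j}\|a(s)v_{ij}b(t)\|_{HS}^2\rd\mu_2(t)\rd\mu_1(s). \]
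Let $\epsilon>0$.  For all sufficiently fine $\Pi$, the functions $a$ and $b$ vary by at most $\epsilon$ on each cell, apart from exceptional cells of total measure at most $\epsilon$ on each side.  Edges meeting exceptional cells have total weight at most $2\epsilon$.  For any other edge, $a(s)v_{ij}b(t)$ is a slice of
\[ a(s)T_{ij}b(t)=a(s)T_{ij}b(t)-aT_{ij}b, \]
which has norm at most $2\epsilon$ for almost all $s\in p_i$ and $t\in q_j$.  So $\nu(A_\Pi)\leq n_1(2\epsilon+4\epsilon^2)$, and hence $\nu(A_\Pi)\to0$.

As a function of $a$, the quantity $\nu(B)^{1/2}$ is a seminorm bounded by $(\sum_k\tau_1(a_ka_k^*))^{1/2}$, uniformly in $B$.  Truncating $a$ therefore shows that $\nu$ is continuous for pointwise weak$^*$-convergence.  Thus $\nu(A)=0$, and as $\tau_1$ is faithful, $\mc S$ supports $A$.
\end{proof}

\begin{theorem}\label{thm:class}
Let $M$ be any von Neumann algebra.
\begin{enumerate}[(1)]
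\item There are no ghosts if and only if $M$ is atomic, or $M$ is finite of type I.
\item There are no symmetric ghosts if and only if $M$ is the direct sum of an atomic algebra and a finite type I algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
If $M$ is not of type I, choose a non-zero projection $f\in M$ such that $fMf$ is $\sigma$-finite with no type I summand.  Theorem~\ref{thm:ghosts} gives a symmetric ghost $\mc G\subseteq\mc B(fH)$ over $fMf$.  As $(fMf)'=Nf$, this is also a relation over $M$.  A map which it supports has $A(x)=A(fxf)\in fMf$, and so is zero.

Now let $M$ be of type I, with $Mz$ finite and $M(1-z)$ properly infinite.  A type I algebra is atomic exactly when its centre is.  So if $M(1-z)$ is not atomic, Lemma~\ref{lem:typeI} gives a symmetric ghost.  If it is atomic, let $\mc S\neq0$ be symmetric.  Either $(1-z)\mc S\neq0$ or $\mc S=z\mc Sz$, and Proposition~\ref{prop:noghost} applies.  This proves (2).

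If $M$ is of type I but is neither atomic nor finite, Lemma~\ref{lem:typeI} gives a ghost.  In the two remaining cases, Proposition~\ref{prop:noghost} applies with $z=1$.  This proves (1).
\end{proof}

\section{Examples}\label{sec:egs}

We identify the adjacency operator of Theorem~\ref{thm:bij} in three familiar settings.

\begin{example}\label{eg:fd}
Let $M$ be finite-dimensional and act on $L^2(M)$, so that $\mc D=\mc B(H)$.  Let $m$ be the multiplication map, and let $\varphi$ be a faithful positive functional, normalised so that $mm^*=\id$.  If $(d_k)\subseteq M$ is an orthonormal basis for $\varphi$, then $m^*(x)=\sum_kxd_k\otimes d_k^*$.  The map $T\mapsto\sum_kd_kTd_k^*$ is the conditional expectation $\varphi^{-1}$ onto $N$.  Taking $\omega$ to be its restriction to $M$, uniqueness gives $E=\varphi^{-1}$.  Then \eqref{eq:schur} reads $\Phi\bullet\Psi=m(\Phi\otimes\Psi)m^*$, and $\theta_A$ is the projection onto $\mc S$ which appears in \cite[Section~2]{Daws}.
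\end{example}

\begin{example}
Let $M=N=L^\infty(\mu)$, and consider a non-singular Borel graph of bounded degree on the underlying standard probability space.  Its edge set is the disjoint union of the graphs of finitely many partial isomorphisms.  Let $\alpha_i$ be the associated partial isometries on $L^2(\mu)$, and put $\mc S=\sum_i\alpha_iN$.  For $i\neq j$, the operator $\alpha_i^*\alpha_j$ implements a map with no fixed points, and so is annihilated by any bimodule map into $N$.  Thus $E(\alpha_i^*\alpha_j)=\delta_{ij}\alpha_i^*\alpha_i$, the relation $\mc S$ has bounded degree, and $A(f)(s)=\sum_{t\sim s}f(t)$.  If $\mu$ is diffuse, then the edge set is null for $\mu\times\mu$, so this graph is not seen by $M\vnten M^\op$.
\end{example}

\begin{example}
Let $P\subseteq M$ be an irreducible finite index inclusion of II$_1$ factors, acting on $L^2(M)$, with conditional expectation $E_P$ and Jones projection $e$.  Then $\mc S=P'$ is the linear span of $NeN$, and is a quantum graph of finite degree.  For $\omega=\tau$ we have $E(e)=[M:P]^{-1}$.  If $(b_i)$ is a Pimsner--Popa basis of $N$ over $JPJ$, then $([M:P]^{1/2}b_ie)$ is a frame, and so $A=[M:P]E_P$.
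\end{example}

\begin{question}
Does the conclusion of Proposition~\ref{prop:three}, with finitely many ghosts in place of three, characterise the non-injective II$_1$ factors?
\end{question}

\end{document}
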